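# Linear independence of Bloch invariants of hyperbolic Dehn fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume and the Chern–Simons invariant of a hyperbolic 3-manifold are both determined by one element of the Bloch group. We determine all linear relations among these elements for the Dehn fillings of one cusp of an arbitrary cusped manifold, after removing finitely many slopes. Every relation comes from a symmetry group of order at most twelve. In particular, all but finitely many knots in a hyperbolic twist family have linearly independent Bloch invariants, even when their mirror images are included. The proof studies the volumes of the boundary-parabolic representations that are Galois conjugate to the holonomy.

## 1. Introduction

### 1.1. Complex volumes and Bloch invariants

A solution $(z_j)$ of the gluing and cusp equations of a knot complement gives a boundary-parabolic representation. For the octahedral decomposition, Kim, Kim and Yoon [KKY] express this representation, its Ptolemy coordinates and its cusp shape in terms of variables on a knot diagram. Its complex volume is then a sum of dilogarithms of algebraic numbers. Such sums are easy to evaluate, but little is known about the relations among them. Thurston's Question 23 [T2] asks for two hyperbolic volumes with irrational ratio.

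This problem has two parts. Let $\mathcal B$ be the Bloch group of $\mathbb C$ tensored with $\mathbb Q$. An oriented hyperbolic 3-manifold $M$ of finite volume has a *Bloch invariant*
$$\beta(M)=\sum_j[z_j]\in\mathcal B,$$
whose regulator is $i(\mathrm{Vol}+i\,\mathrm{CS})$ modulo $\pi^2\mathbb Q$ [NY]. The mirror image has $\beta(-M)=-\overline{\beta(M)}$, and $\frac12(\beta(M)-\overline{\beta(M)})$ represents the scissors congruence class of $M$.

The first part of the problem is Ramakrishnan's conjecture that the regulator is injective on algebraic classes (see [NY]). This is a statement about dilogarithms alone. The second part is to decide which linear relations hold among the classes $\beta(M)$. We solve the second part for long Dehn fillings of one cusp.

### 1.2. Main results

Let $M$ be an oriented hyperbolic 3-manifold of finite volume with a chosen cusp torus $T$. Any other cusps are kept complete throughout. The logarithmic holonomies of small deformations of $M$ form a germ of a complex curve $\mathcal L(M)\subset H^1(T;\mathbb C)$. The slope of its tangent line at $0$ is the cusp shape $\tau$.

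Let $\Gamma(M)$ be the group of automorphisms of $H_1(T;\mathbb Q)$ whose transposes carry $\mathcal L(M)$ to itself or to its complex conjugate. This group has order at most $12$. It equals $\{\pm1\}$ unless $\tau$ lies in $\mathbb Q(i)$ or $\mathbb Q(\sqrt{-3})$, or $\bar\tau\in \mathrm{PGL}(2,\mathbb Q)\tau$ (Lemma 2.2). We write $M(\gamma)$ for the filling along a primitive class $\gamma\in H_1(T;\mathbb Z)$.

**Theorem 1.1.** *There is a finite set $E$ of slopes, depending only on $M$ and $T$, with the following properties.*

(a) *If $\gamma_1,\dots,\gamma_n\notin E$ lie in distinct $\Gamma(M)$-orbits, then the $2n$ classes*
$$\beta(M(\gamma_j)),\qquad \overline{\beta(M(\gamma_j))}\qquad(1\le j\le n)$$
*are linearly independent over $\mathbb Q$, even modulo the span of $\beta(M)$ and $\overline{\beta(M)}$.*

(b) *Let $\gamma,\gamma'\notin E$ and $\gamma'=A\gamma$ with $A\in\Gamma(M)$. If $\det A=1$, then $\beta(M(\gamma'))=\beta(M(\gamma))$. If $\det A=-1$, then*
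$$\beta(M(\gamma'))+\overline{\beta(M(\gamma))}=\beta(M)+\overline{\beta(M)}.$$

The main point is that $E$ depends neither on $n$ nor on the coefficients of a relation. Thus (b) generates all relations among long fillings. For example, two disjoint unions of finite covers of long fillings can be scissors congruent only if they have the same total degree over each $\Gamma(M)$-orbit. Theorem 5.1 treats several manifolds at once.

For knots obtained by twisting, the symmetries play no role.

**Corollary 1.2.** *Let $K\cup U\subset S^3$ be a hyperbolic link with $U$ unknotted, and let $K_n$ be obtained from $K$ by $1/n$-surgery on $U$. There is $n_0$ such that the Bloch invariants of all the $K_n$ with $n\ge n_0$, together with those of their mirror images, are linearly independent over $\mathbb Q$.*

These results are unconditional. Their numerical consequences are conditional, as follows.

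**Corollary 1.3.** *Consider the manifolds $M(\gamma_j)$ of Theorem 1.1(a), or the knots of Corollary 1.2.*

(a) *If Ramakrishnan's conjecture holds, then their volumes are linearly independent over $\mathbb Q$. So are their Chern–Simons invariants together with $\pi^2$.*

(b) *If Grothendieck's period conjecture holds for mixed Tate motives over number fields, then their volumes, their Chern–Simons invariants and $\pi$ are algebraically independent.*

We do not prove that any volume ratio is irrational, and we do not treat the simultaneous filling of several cusps. For progress on the numerical side, see [CDT, O] and the announcement [P]. None of these is used here.

The closest earlier work is as follows. Neumann and Yang [NY] introduced $\beta(M)$ and showed that Dehn filling triangulations compute it. Chesebro and DeBlois [CD] used it to distinguish an infinite family of link complements pairwise. Jeon [J] applied the theorems of Bombieri, Masser and Zannier to core geodesics of Dehn fillings, and Proposition 3.3 follows his method. Garoufalidis and Jeon [GJ] related the degrees of trace fields of fillings to Lehmer's problem. Jeon and Oh [JO] studied coincidences among their volumes.

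To handle relations of unbounded length, we use the Galois group as a whole. There are three steps.

- The Galois group has few orbits on tuples of conjugates of a filling point (Lemma 3.2).
- The conjugates of $\beta(M(\gamma))$ span a space of dimension at least $|\gamma|^{1-o(1)}$ (Theorem 4.1).
- An irreducible representation of such a large dimension can be shared by only a few fillings, and these give independent vectors in it (Section 5.1).

The second step adapts the energy method used in quantitative equidistribution [FR]. The third uses the tensor power argument behind the Welch bounds [W].

Section 2 describes the deformation curve and the relations caused by its symmetries. Sections 3 and 4 carry out the first two steps. Section 5 gives examples and proves the main results.

## 2. Bloch invariants from gluing equations

### 2.1. The deformation curve

Choose a basis $\mu,\lambda$ of $H_1(T;\mathbb Z)$ with $\operatorname{Im}\tau>0$. For $\gamma=p\mu+q\lambda$, put $|\gamma|=\max(|p|,|q|)$. Choose an ideal triangulation on which the complete structure has non-degenerate shapes. One is obtained by subdividing the Epstein–Penner decomposition, with flat tetrahedra allowed [PP]. We recall three standard facts [T1, NZ, NY].

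**(D1)** Small deformations that keep the other cusps complete are parametrized by the logarithmic holonomy $u$ of $\mu$. The shapes $z_j$ and the logarithmic holonomy $v$ of $\lambda$ are holomorphic in $u$. The function $v=\tau u+O(u^3)$ is odd, and its graph is $\mathcal L(M)$.

**(D2)** For long $\gamma$, the equation $pu+qv=2\pi i$ has a unique small solution $u_\gamma$, and
$$\beta(M(\gamma))=\sum_j[z_j(u_\gamma)].$$
If $ps-qr=1$, the value of $t=e^{ru+sv}$ at $u_\gamma$ is the exponential of the complex length of the core geodesic. In particular, $|t|\neq1$.

**(D3)** The functions $z_j$, $m=e^u$ and $l=e^v$ generate the function field of a curve over $\overline{\mathbb Q}$. In the rational exterior square of its multiplicative group,
$$\sum_j z_j\wedge(1-z_j)=\tfrac12\, l\wedge m. \tag{1}$$

Let $X$ be the smooth projective model of this curve. Let $x_0,x_\gamma\in X(\overline{\mathbb Q})$ correspond to $u=0$ and $u=u_\gamma$. Passing to a finite cover unramified over $x_0$, we assume that $X$ has genus at least two.

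Since $\tau\notin\mathbb R$, no monomial $m^al^b$ with $(a,b)\ne(0,0)$ is constant on $X$. The function $f_\gamma=m^pl^q$ has degree $O(|\gamma|)$ and satisfies $f_\gamma(x_\gamma)=1$.

Let $D$ be the Bloch–Wigner dilogarithm, and put
$$V(x)=\sum_jD(z_j(x)),\qquad x\in X(\mathbb C).$$
The function $D$ is continuous on $\mathbb P^1(\mathbb C)$, and its gradient has only logarithmic singularities. Hence $V$ and $V^2$ are Hölder continuous of exponent $1/2$ and have square-integrable gradients. By (1),
$$dV=\tfrac12\big(\log|l|\,d\arg m-\log|m|\,d\arg l\big).$$
Near $x_0$ this gives
$$V=\mathrm{Vol}(M)-\tfrac14(\operatorname{Im}\tau)|u|^2+O(|u|^3). \tag{2}$$

### 2.2. Rational equivalences

**Definition 2.1.** Let $M$ and $M'$ have chosen cusps $T$ and $T'$. A *rational equivalence* from $M$ to $M'$ is an isomorphism $A:H_1(T;\mathbb Q)\to H_1(T';\mathbb Q)$ with $A^t\mathcal L(M')=\mathcal L(M)$. The fillings $(M,\gamma)$ and $(M',\gamma')$ are *equivalent* if $A\gamma=\gamma'$ for some such $A$.

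**Lemma 2.2.** *The rational equivalences from $M$ to itself form a cyclic group of order $2$, $4$ or $6$. The last two cases require $\tau\in\mathbb Q(i)$ and $\tau\in\mathbb Q(\sqrt{-3})$, respectively. This group has index at most two in $\Gamma(M)$, and index two requires $\bar\tau\in\mathrm{PGL}(2,\mathbb Q)\tau$.*

*Proof.* Take linear coordinates $(z,z')$ along the tangent line of $\mathcal L(M)$ and its conjugate. The germ has the form $z'=\sum_{j\ge2}a_jz^j$. Some $a_j$ is nonzero, since $e^u$ and $e^{\tau u}$ are algebraically independent.

A self-equivalence acts as $\mathrm{diag}(\zeta,\bar\zeta)$ with $\zeta^j=\bar\zeta$. Thus $|\zeta|=1$ and $\zeta^{j+1}=1$. Also $\zeta$ has degree at most two, and $\mathbb Q(\zeta)=\mathbb Q(\tau)$ if $\zeta$ is not real. The element $-1$ occurs because $v$ is odd. The remaining elements of $\Gamma(M)$ exchange the germ with its conjugate, and hence exchange the two tangent lines. ∎

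**Proposition 2.3.** *If $A$ is a rational equivalence and $\gamma$, $\gamma'=A\gamma$ are long slopes, then*
$$\beta(M(\gamma))-\beta(M)=|\det A|\,\big(\beta(M'(\gamma'))-\beta(M')\big).$$

*Proof.* With bases chosen as in Section 2.1, we have $\det A>0$. Let $Y\subset X\times X'$ be the Zariski closure of the graph of $A^t:\mathcal L(M')\to\mathcal L(M)$. On $Y$, suitable powers of $m$ and $l$ are monomials in $m'$ and $l'$. So $Y$ is an irreducible curve over $\overline{\mathbb Q}$, and on it $l\wedge m=(\det A)\,l'\wedge m'$. It contains $(x_0,x_0')$. By the uniqueness in (D2), it also contains $(x_\gamma,x'_{\gamma'})$.

By (1), the function $\sum D(z_j)-\det A\sum D(z_j')$ is constant on $Y(\mathbb C)$. The same holds on every Galois conjugate of $Y$. The difference of the two sides of the asserted identity is therefore an algebraic Bloch class on which $D$ vanishes at every embedding. Such a class is zero by Borel's theorem (see [NY]). ∎

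## 3. Galois orbits of filling points

From now on we fix finitely many oriented manifolds $M_i$, each with a chosen cusp. We regard their curves $X_i$ as disjoint. Let $k\subset\overline{\mathbb Q}\subset\mathbb C$ be a number field over which the curves, their base points and the functions $z_j,m,l$ are defined, and over which the curves have semistable reduction. Put $G=\mathrm{Gal}(\overline{\mathbb Q}/k)$, and write $\mathbb E_\sigma$ for the Haar average over $\sigma\in G$.

Fix a sign for each slope. For a long slope $\gamma$ on some $M_i$, put $\Omega_\gamma=Gx_\gamma$. We call the elements of $\Omega_\gamma$ *filling points of size $|\gamma|$*.

The letters $c$ and $C$ denote positive constants that depend only on the $M_i$ and on the length of the tuples under discussion. For a large number $N$, the letter $\Lambda$ denotes a quantity of the form $(\log N)^C$. All three may change from line to line.

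### 3.1. Heights and degrees

Let $h$ be the absolute logarithmic height. We use three known theorems.

**(A1)** [BMZ1, Theorem 1] Let an irreducible curve in $\mathbb G_m^2$ over $\overline{\mathbb Q}$ not be a translate of a subtorus. Then its algebraic points lying in proper algebraic subgroups have bounded height.

**(A2)** [AD, Théorème 1.6] If $\alpha_1,\dots,\alpha_e$ are multiplicatively independent and generate a number field of degree $d$, then
$$\prod_i h(\alpha_i)\ge c(e)\,d^{-1}(\log 3d)^{-C(e)}.$$

**(A3)** [ESS, Theorem 1.1] Fix $a_1,\dots,a_n\in\mathbb C^\times$ and a subgroup of $(\mathbb C^\times)^n$ of finite rank $r$. The number of solutions of $\sum a_iy_i=1$ in this subgroup with no vanishing subsum is bounded in terms of $n$ and $r$.

At a filling point $x\in\Omega_\gamma$, the number $t=m^rl^s$ of (D2) satisfies $m=t^{-q}$ and $l=t^p$. It is not a root of unity. By (A1) and the degree of $f_\gamma$,
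$$h(t(x))\le C/|\gamma|,\qquad |\Omega_\gamma|\le C|\gamma|. \tag{3}$$
The numbers $m(x)$ and $l(x)$ span a line in the $\mathbb Q$-vector space $\overline{\mathbb Q}^\times\otimes\mathbb Q$. We denote this line by $\ell(x)$. Note that $x$ determines its slope.

**Lemma 3.1.** *A subspace $U\subset\overline{\mathbb Q}^\times\otimes\mathbb Q$ contains $\ell(x)$ for at most $C(\dim U)$ filling points $x$, counting all slopes together.*

*Proof.* Take a polynomial relation between $m$ and $l$ on $X_i$, and evaluate it at $x$. Choose a minimal vanishing subsum, which has at least two terms, and divide by one of its terms. This gives a solution as in (A3), in a group of rank at most $2\dim U$.

Hence one of finitely many nontrivial monomials in $m,l$ takes one of boundedly many values at $x$. These monomials are nonconstant functions of bounded degree on $X_i$. ∎

**Lemma 3.2.** *Fix $e,j\ge1$, and let $N$ be large.*

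(a) *Let $x_1,\dots,x_e$ be filling points of sizes $N_1,\dots,N_e\le N$ whose lines are linearly independent. Then the $G$-orbit of $(x_1,\dots,x_e)$ has at least $N_1\cdots N_e/\Lambda$ elements.*

(b) *If $|\gamma|=N$, then $|\Omega_\gamma|\ge N/\Lambda$, and $G$ has at most $\Lambda$ orbits on $\Omega_\gamma^{\,j}$.*

*Proof.* The numbers $t(x_1),\dots,t(x_e)$ are multiplicatively independent. They generate a field of degree $d\le CN^e$. By (A2) and (3), we have $d\ge N_1\cdots N_e/\Lambda$. The orbit has at least $d/[k:\mathbb Q]$ elements. This proves (a) and the first claim in (b).

Now consider the tuples in $\Omega_\gamma^{\,j}$ whose lines span a space of dimension $e$. Such a tuple has $e$ entries with independent lines. By Lemma 3.1, these leave boundedly many choices for the other entries. So there are at most $CN^e$ such tuples. By (a), each has an orbit of size at least $N^e/\Lambda$. Summing over $e\le j$ proves the second claim. ∎

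### 3.2. Dependent core geodesics

We also need the following case of [BMZ2, Theorem 1.7].

**(A4)** Let $Z\subset\mathbb G_m^4$ be an irreducible surface over $\overline{\mathbb Q}$ that lies in no proper algebraic subgroup. There are finitely many algebraic subgroups of dimension at most two with the following property: they contain all but finitely many of the points of $Z$ that lie in one-dimensional algebraic subgroups.

**Proposition 3.3.** *If $\gamma$ and $\gamma'$ are both sufficiently long and $\ell(x_\gamma)=\ell(x_{\gamma'})$, then the two fillings are equivalent.*

*Proof.* Suppose not. Then there are $M,M'$ among the $M_i$ and a sequence of inequivalent pairs with equal lines and $\min(|\gamma|,|\gamma'|)\to\infty$.

Let $Z$ be the product of the images of $X$ and $X'$ in $\mathbb G_m^2$. It lies in no proper algebraic subgroup, since no nontrivial monomial is constant on either curve. The points $(m,l,m',l')$ given by our pairs lie in one-dimensional subgroups. They converge to the identity and differ from it. By (A4), we may assume that they all lie in one subgroup of dimension at most two.

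Let $w\in\mathcal L(M)$ and $w'\in\mathcal L(M')$ be the logarithmic holonomies of a pair far along the sequence. Then $(w,w')$ lies in the Lie algebra of this subgroup, which is a subspace defined over $\mathbb Q$. Neither $w$ nor $w'$ is proportional to a real vector. Thus the Lie algebra projects onto both factors, and so it is the graph of a rational isomorphism. In other words, $w=A^tw'$ for one fixed $A$.

The smooth germs $\mathcal L(M)$ and $A^t\mathcal L(M')$ share points accumulating at $0$, so they coincide. Moreover,
$$w'(A\gamma)=w(\gamma)=2\pi i=w'(\gamma').$$
Since $w'$ is injective on $H_1(T';\mathbb Q)$, we get $A\gamma=\gamma'$. This is a contradiction. ∎

## 4. Volumes of Galois conjugates

For $x\in X_i(\overline{\mathbb Q})$, define
$$\Phi_x:G\to\mathbb R,\qquad \Phi_x(\sigma)=V(\sigma x).$$
The values of $\Phi_{x_\gamma}$ are volumes of boundary-parabolic representations of $M(\gamma)$, namely the conjugates of its holonomy. Let $G$ act on functions by right translation. Then $\sigma\cdot\Phi_x=\Phi_{\sigma x}$.

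Throughout this section, $\gamma=(p,q)$ is a long slope on one of the manifolds, $X$ is the corresponding curve, and $N=|\gamma|$.

**Theorem 4.1.** *The functions $\Phi_x$ with $x\in\Omega_\gamma$ span a space of dimension at least $N/\Lambda$.*

We deduce this from a mean square estimate. Let $\Sigma\subset X$ be the set of zeros and poles of $m$, $l$ and $dm$. The function
$$\kappa=\frac{dl/l}{dm/m}$$
is regular on $X^\circ=X\setminus\Sigma$. Put
$$F=\{x\in X^\circ: f_\gamma(x)=1,\ p+q\kappa(x)\ne0\}.$$
This set is $G$-stable and has at most $CN$ elements. Its points have uniformly bounded height by (A1). It contains $\Omega_\gamma$, because $\kappa(x_\gamma)$ is close to $\tau$.

**Proposition 4.2.** *Let $\varphi$ be $V$ or $V^2$. For all real numbers $(a_x)_{x\in F}$ with $\sum a_x=0$,*
$$\mathbb E_\sigma\Big|\sum_{x\in F}a_x\varphi(\sigma x)\Big|^2\le C\log N\sum_{x\in F}a_x^2 .$$

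### 4.1. Separation of the roots

In this section $v$ runs over the places of $k$. Extend each $v$ to $\overline{\mathbb Q}$, and put $n_v=[k_v:\mathbb Q_v]/[k:\mathbb Q]$. Thus
$$h(\alpha)=\sum_v n_v\,\mathbb E_\sigma\log^+|\sigma\alpha|_v .$$
Let $v_0$ be the place given by $\overline{\mathbb Q}\subset\mathbb C$.

We use the local terms $g_v(x,y)$ of the admissible pairing on $X$ [Z]. They are symmetric, are defined for $x\neq y$, and have the following standard properties.

**(G1)** They form a Weil function for the diagonal. That is, $g_v$ differs from minus the logarithm of the $v$-adic projective distance by at most a constant, and this constant is zero for almost all $v$.

**(G2)** For archimedean $v$, the function $g_v$ is the Arakelov Green function. It has a logarithmic pole on the diagonal, and away from the diagonal its Laplacian in either variable is bounded.

**(G3)** For finite $v$, we have $g_v=i_v+j_v$. The local intersection number $i_v\ge0$ satisfies $i_v(x,z)\ge\min(i_v(x,y),i_v(y,z))$. The term $j_v$ comes from the Green function of the reduction graph. It is a bounded positive semidefinite kernel, defined also on the diagonal, and it vanishes at places of good reduction.

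**(G4)** The Hodge index theorem gives, for $x\ne y$,
$$\sum_vn_v\,\mathbb E_\sigma\, g_v(\sigma x,\sigma y)=h_0(x)+h_0(y)-B(x,y).$$
Here $B$ is a positive semidefinite kernel given by the Néron–Tate pairing. The functions $h_0(x)$ and $B(x,x)$ are bounded on sets of bounded height.

For $x\in F$, put
$$s_v(x)=\max\Big(0,\ \max_{y\in F\setminus\{x\}}g_v(x,y)\Big).$$

**Lemma 4.3.** *For every $x\in F$, we have $\sum_vn_v\,\mathbb E_\sigma\, s_v(\sigma x)\le C\log N$.*

*Proof.* Embed $X$ in a projective space over $k$ so that $X^\circ$ is its affine part. Let $I$ be the ideal of the diagonal in the coordinate ring of $X^\circ\times X^\circ$. Put
$$\varepsilon=\frac{m(y)}{m(x)}-1,\qquad \eta=\frac{l(y)}{l(x)}-1 .$$
The module $I/I^2$ is the module of differentials, and it is generated by the class $dm/m$ of $\varepsilon$. Hence $\eta-\kappa(x)\varepsilon\in I^2$. By Nakayama's lemma, there is $e\in I$ with $(1+e)I\subset(\varepsilon)$. These algebraic data do not depend on $\gamma$.

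Fix $v$ and distinct $x,y\in F$. Let $\delta=\|x-y\|_v$ in affine coordinates. Put $H=c_v\max(1,\|x\|_v)$, where $c_v=N$ at archimedean places. At finite places, $c_v\geq1$ is a suitable constant, equal to $1$ for almost all $v$. Write $P\lesssim Q$ for $P\le H^CQ$.

Suppose that $\delta<H^{-C}$ for a sufficiently large $C$. Evaluating the algebraic identities above gives
$$|e|_v,\ |\varepsilon|_v,\ |\eta|_v\lesssim\delta,\qquad |\eta-\kappa(x)\varepsilon|_v\lesssim\delta^2,\qquad \delta\lesssim|\varepsilon|_v .$$
Now expand the identity $(1+\varepsilon)^p(1+\eta)^q=1$ by the binomial series. At finite places the coefficients are integral. At archimedean places, $N|\varepsilon|$ and $N|\eta|$ are small. In both cases $|p\varepsilon+q\eta|_v\lesssim\delta^2$. Therefore
$$|p+q\kappa(x)|_v\,\delta\lesssim\delta^2 .$$

It follows that $\min(1,|p+q\kappa(x)|_v)\lesssim\delta$, whatever the size of $\delta$. The projective distance from $x$ to $y$ is $\gtrsim\min(1,\delta)$. So (G1) gives
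$$s_v(x)\le C\log H+\log^+\frac1{|p+q\kappa(x)|_v}.$$
Average over conjugates and sum over places. The result is at most $C\log N+Ch(x)+h(p+q\kappa(x))$, which is $O(\log N)$. ∎

### 4.2. Proof of Proposition 4.2

For $a$ with $\sum a_x=0$, put $\|a\|^2=\sum a_x^2$ and
$$Q_v(a)=\sum_{x\ne y}a_xa_y\,g_v(x,y)+\sum_xa_x^2\,s_v(x).$$
Define $\sigma a$ by $(\sigma a)_{\sigma x}=a_x$. We have
$$\sum_{x\neq y}a_xa_y\big(h_0(x)+h_0(y)-B(x,y)\big)\le\sum_xa_x^2\big(B(x,x)-2h_0(x)\big)\le C\|a\|^2 .$$
Together with (G4) and Lemma 4.3, this gives the global upper bound
$$\sum_vn_v\,\mathbb E_\sigma\, Q_v(\sigma a)\le C\log N\,\|a\|^2. \tag{4}$$
We now bound each $Q_v$ from below.

*Finite places.* For $\theta>0$, the relation "$x=y$ or $i_v(x,y)\ge\theta$" is an equivalence relation on $F$. On each class,
$$\sum_{x\ne y}a_xa_y=\Big(\sum a_x\Big)^2-\sum a_x^2\ge-\sum a_x^2,$$
and singleton classes contribute zero. Integrating over $\theta$, we obtain
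$$\sum_{x\ne y}a_xa_y\,i_v(x,y)\ge-\sum_xa_x^2\max_{y\ne x}i_v(x,y).$$
By (G3), it follows that
$$Q_v(a)\ge-C_v\|a\|^2, \tag{5}$$
where $C_v=0$ at places of good reduction.

*Archimedean places.* Fix a finite holomorphic atlas. Let $\nu_x$ be the uniform probability measure on a coordinate circle about $x$ of radius
$$r_x=c\min(N^{-1},e^{-s_v(x)}).$$
For small $c$, the discs bounded by these circles are disjoint. By (G2) and the mean value formula,
$$\iint g_v\,d\nu_x\,d\nu_y=
\begin{cases}g_v(x,y)+O(N^{-2})&x\ne y,\\ \log(1/r_x)+O(1)&x=y.\end{cases}$$
Put $\nu=\sum a_x\nu_x$. Since $|F|\le CN$, its energy $\mathcal E=\iint g_v\,d\nu\,d\nu$ satisfies
$$\mathcal E\le Q_v(a)+C\log N\,\|a\|^2 .$$
The measure $\nu$ has total mass zero. So $\mathcal E$ is a fixed positive multiple of the Dirichlet integral of its potential, and in particular $\mathcal E\geq0$. Thus
$$Q_v(a)\ge-C\log N\,\|a\|^2. \tag{6}$$

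At $v_0$ we retain more. Green's formula and the Cauchy–Schwarz inequality give $|\int\varphi\,d\nu|^2\le C\mathcal E$, because $\varphi$ has a square-integrable gradient. Hölder continuity gives
$$\Big|\int\varphi\,d\nu-\sum a_x\varphi(x)\Big|\le CN^{-1/2}\sum|a_x|\le C\|a\|.$$
Consequently,
$$Q_{v_0}(a)\ge c\,\Big|\sum a_x\varphi(x)\Big|^2-C\log N\,\|a\|^2. \tag{7}$$

Apply (5), (6) and (7) to $\sigma a$, and substitute in (4). This proves the proposition. ∎

### 4.3. Proof of Theorem 4.1

We first show that the variance of $V$ on $F$ is bounded below. The map $u\mapsto(pu+qv(u))/N$ is a local coordinate at $x_0$, uniformly in $\gamma$, because $|p+q\tau|\asymp N$. Hence there is a fixed $\epsilon>0$ such that, for every integer $1\le j\le\epsilon N$, the equation
$$pu+qv(u)=2\pi ij$$
has a small solution. These solutions are distinct points of $F$ with $|u|\asymp j/N$. By (2), they satisfy $\mathrm{Vol}(M)-V\asymp(j/N)^2$.

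Take $\epsilon'$ much smaller than $\epsilon$. The ranges $\epsilon N/2\le j\le\epsilon N$ and $j\le\epsilon'N$ each give a positive proportion of $F$. The values of $V$ on the two ranges are separated by a positive constant. So the variance of $V$ on $F$ is at least $c$.

Write $\Omega=\Omega_\gamma$. Apply Proposition 4.2 to the $G$-invariant vector $a=1_\Omega/|\Omega|-1_F/|F|$, which has $\|a\|^2\le1/|\Omega|$. The means of $V$ on $\Omega$ and on $F$ then differ by $O(\sqrt{\log N/|\Omega|})$, and so do the means of $V^2$. This tends to zero by Lemma 3.2(b). Hence the variance of $V$ on $\Omega$ is also at least $c$.

Let $\bar V$ be the mean of $V$ on $\Omega$. As a constant function on $G$, it is the average of the $\Phi_x$ over $x\in\Omega$. Consider the Gram matrix of the functions $\Phi_x-\bar V$, for $x\in\Omega$, in $L^2(G)$. Its trace is $|\Omega|$ times the variance, and so is at least $c|\Omega|$. It annihilates constant vectors. By Proposition 4.2, all its eigenvalues are at most $C\log N$. Its rank is therefore at least
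$$c|\Omega|/\log N\ge N/\Lambda .\qquad∎$$

## 5. Linear independence

We can now state the general result.

**Theorem 5.1.** *Given finitely many oriented cusped hyperbolic 3-manifolds $M_i$, each with a chosen cusp, there is $L$ with the following property. For any pairwise inequivalent fillings $(M_i,\gamma)$ with $|\gamma|\ge L$, the functions $\Phi_{x_\gamma}$ and the constant function $1$ are linearly independent over $\mathbb C$. Consequently, the classes $\beta(M_i(\gamma))$ are linearly independent over $\mathbb Q$ modulo the span of the $\beta(M_i)$.*

We give three examples before the proof.

**Example 5.2.** Let $M$ be the figure-eight knot complement. Its deformation curve is
$$\cosh(v/2)=1+\cosh u-\cosh2u,$$
so that
$$v=2\sqrt{-3}\,\big(u+\tfrac13u^3+\cdots\big).$$
The cubic term is nonzero. By the proof of Lemma 2.2, a self-equivalence has $\zeta^4=1$ and $\zeta\in\mathbb Q(\sqrt{-3})$, so it is $\pm1$. By Theorem 5.1, all but finitely many Dehn surgeries on the figure-eight knot have linearly independent Bloch invariants.

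**Example 5.3.** Suppose that $\mathbb Q(\tau)$ has odd degree, as it does for the knot $5_2$. Then $\bar\tau\notin\mathbb Q(\tau)$ and $\Gamma(M)=\{\pm1\}$. The long fillings and their mirror images satisfy no linear relation at all.

**Example 5.4.** For the Whitehead link, Corollary 1.2 concerns twist knots. Beyond some number of twists, the scissors congruence classes of the knot complements in this family are linearly independent.

### 5.1. Proof of Theorem 5.1

Suppose that
$$b_0+\sum_{s\in J}b_s\Phi_{x_s}=0, \tag{8}$$
where $J$ is a nonempty finite set of pairwise inequivalent fillings and every $b_s$ with $s\in J$ is nonzero. Write $x_s$, $\Omega_s$ and $N_s\ge L$ for the point, orbit and size of the filling $s$. If $L$ is large, the lines $\ell(x_s)$ are distinct by Proposition 3.3. Choose $r\in J$ of maximal size, and put $N=N_r$. Then $|J|\le CN^2$.

*Step 1: a large irreducible representation.* The $G$-module generated by $\Phi_{x_r}$ is a quotient of the permutation module $\mathbb C[\Omega_r]$. The number of its irreducible constituents, with multiplicity, is at most $\dim\mathrm{End}_G\,\mathbb C[\Omega_r]$. This dimension is the number of orbits on $\Omega_r^2$, which is at most $\Lambda$. By Theorem 4.1, some constituent $\rho$ has dimension
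$$d\ge N/\Lambda .$$

The translates of the functions in (8) span a finite-dimensional module on which $G$ acts through a finite quotient. Choose a $G$-map $\Pi$ from this module to $\rho$ with $\Pi(\Phi_{x_r})\ne0$. It kills constants, since $\rho$ is irreducible and nontrivial.

Let $S$ be the set of $s\in J$ with $\Pi(\Phi_{x_s})\ne0$. Give $\rho$ an invariant inner product, and let $e_s$ be the unit vector in the direction of $\Pi(\Phi_{x_s})$. The vector $e_s$ is fixed by the stabilizer of $x_s$. By (8), the vectors $e_s$ with $s\in S$ are linearly dependent.

*Step 2: near orthogonality.* We claim that for $s,s'\in S$ and $\sigma\in G$,
$$\ell(\sigma x_s)\ne\ell(x_{s'})\quad\Longrightarrow\quad|\langle\sigma e_s,e_{s'}\rangle|^2\le\Lambda/N. \tag{9}$$

Consider the function on $\Omega_s\times\Omega_{s'}$ given by
$$(\sigma x_s,\sigma'x_{s'})\longmapsto|\langle\sigma e_s,\sigma'e_{s'}\rangle|^2 .$$
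It is well defined, nonnegative and $G$-invariant. By Schur orthogonality, its mean is $1/d$. Its value on an orbit $O$ is therefore at most $|\Omega_s||\Omega_{s'}|/(d\,|O|)$.

If the two lines differ, Lemma 3.2(a) gives $|O|\ge N_sN_{s'}/\Lambda$. Also $|\Omega_s||\Omega_{s'}|\le CN_sN_{s'}$ by (3). This proves (9).

*Step 3: few fillings contribute.* Call $s$ and $s'$ *related* if their lines lie in the same $G$-orbit. In that case some point of $\Omega_{s'}$ has line $\ell(x_s)$. A filling point determines its filling, so Lemma 3.1 shows that each $s$ is related to at most $C$ others. Choose a set $S'\subset S$ of pairwise unrelated fillings with $|S'|\ge|S|/C$.

For $s\in S'$, form the invariant tensor
$$T_s=\mathbb E_\sigma\,(\sigma e_s\otimes\overline{\sigma e_s})^{\otimes4}\in\big((\rho\otimes\bar\rho)^{\otimes4}\big)^G .$$
Then
$$\langle T_s,T_{s'}\rangle=\mathbb E_\sigma\,|\langle\sigma e_s,e_{s'}\rangle|^8 .$$
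For $s=s'$, the stabilizer of $x_s$ contributes $1/|\Omega_s|\ge c/N$ to this average. For $s\ne s'$, the estimate (9) applies to every $\sigma$, so the average is at most $\Lambda/N^4$.

Since $|S'|\le CN^2$, the Gram matrix of the $T_s$ is strictly diagonally dominant when $N$ is large. The tensors $T_s$ are thus linearly independent.

Both $\rho$ and $\bar\rho$ embed in $\mathbb C[\Omega_r]$. So $(\rho\otimes\bar\rho)^{\otimes4}$ embeds in $\mathbb C[\Omega_r^8]$. By Lemma 3.2(b), its space of invariants has dimension at most $\Lambda$. We conclude that
$$|S|\le\Lambda. \tag{10}$$

*Step 4: conclusion.* The lines $\ell(x_s)$ are distinct. Taking $\sigma=1$ in (9), we get $|\langle e_s,e_{s'}\rangle|\le\Lambda/\sqrt N$ for all distinct $s,s'\in S$. By (10), the Gram matrix of the unit vectors $e_s$ is strictly diagonally dominant when $N$ is large. This contradicts their linear dependence.

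No constant in this argument depends on $J$ or on the $b_s$. Since $N\ge L$, the first assertion holds for large $L$.

For the second assertion, take a rational relation in $\mathcal B$ among the $\beta(M_i(\gamma))$ and the $\beta(M_i)$. Extend $\sigma\in G$ to an automorphism of $\mathbb C$. Apply this automorphism to the relation, and then apply $D$. The shapes of the complete structures lie in $k$, so the $\beta(M_i)$ contribute a constant independent of $\sigma$. We obtain a relation of the form (8). Hence all coefficients of the fillings vanish. ∎

### 5.2. Proofs of Theorem 1.1 and its corollaries

*Proof of Theorem 1.1.* Apply Theorem 5.1 to $M$ and its mirror image $-M$. We have $\mathcal L(-M)=\overline{\mathcal L(M)}$. So the rational equivalences among $M$ and $-M$ are the elements of $\Gamma(M)$, and those from $M$ to $-M$ are the elements of determinant $-1$.

Put into $E$ the finitely many slopes that are eigenvectors of an element of determinant $-1$. Also put into $E$ all slopes that are too short for Theorem 5.1 or Proposition 2.3. Under the hypothesis of (a), the $2n$ fillings $(\pm M,\gamma_j)$ are then pairwise inequivalent. Since $\beta(-M(\gamma))=-\overline{\beta(M(\gamma))}$, this proves (a).

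Part (b) is Proposition 2.3, with $M'=M$ or $M'=-M$. ∎

*Proof of Corollary 1.2.* Let $M$ be the link complement, and let $\gamma_n=\mu+n\lambda$ on the cusp of $U$. Suppose that some $A\in\Gamma(M)$ sends $\gamma_n$ to $\gamma_{n'}$ for infinitely many pairs of distinct positive integers $n,n'$. Then $A$ preserves the affine line $\mu+\mathbb R\lambda$.

Since $A$ has finite order, it acts on this line either as the identity or as a reflection $n\mapsto b-n$. Neither map gives infinitely many such pairs. As $\Gamma(M)$ is finite, the $\gamma_n$ with $n$ large lie in distinct orbits. Theorem 1.1(a) now applies. ∎

*Proof of Corollary 1.3.* Write $\beta_j$ for the Bloch invariants in question. Modulo $\pi^2\mathbb Q$, the regulators of $\beta_j-\bar\beta_j$ and $\beta_j+\bar\beta_j$ are $2i\,\mathrm{Vol}$ and $-2\,\mathrm{CS}$. These $2n$ classes are linearly independent. Injectivity of the regulator therefore gives (a).

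For (b), regard the $2n$ classes as elements of $K_3\otimes\mathbb Q$ of a number field. They define an extension of $\mathbb Q(0)^{2n}$ by $\mathbb Q(2)$. Because they are linearly independent, its motivic Galois group is $\mathbb G_a^{2n}\rtimes\mathbb G_m$. Its periods generate the same field over $\overline{\mathbb Q}$ as $\pi^2$ and the $2n$ regulators. The period conjecture asserts that this field has transcendence degree $2n+1$. ∎
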